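# The Comes–Ostrik theorem in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comes and Ostrik proved a universal property of Deligne's abelian category $\underline{\mathrm{Rep}}^{ab}(S_d)$ in characteristic zero. We prove the corresponding theorem in every characteristic $p>0$. Their dichotomy is replaced by a classification: an étale algebra in a tensor category comes from exactly one of the categories $\mathrm{Rep}(S_n)$, $n\in\mathbb N$, or $\mathcal C_t$, $t\in\mathbb Z_p$, where $\mathcal C_t$ is Deligne's ultraproduct category. No finiteness assumption on the target is needed. This determines all local abelian envelopes of the partition category in characteristic $p$. The main step is that two infinite étale algebras with the same $p$-adic cardinality are locally isomorphic.

## 1. Introduction

Let $k$ be a field. A *tensor category* is an essentially small $k$-linear abelian rigid symmetric monoidal category. It is *connected* if $\mathrm{End}(\mathbf 1)$ is a field. It is *pre-Tannakian* if $\mathrm{End}(\mathbf 1)=k$, objects have finite length, and Hom spaces are finite dimensional. *Tensor functors* are $k$-linear and symmetric monoidal, but not necessarily exact. An *étale algebra* is a dualizable commutative algebra whose trace form $\mathrm{Tr}(xy)$ is non-degenerate.

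For $\tau\in k$, let $\mathcal D_\tau=\underline{\mathrm{Rep}}(S_\tau)$ be the Karoubian envelope of the category of partition diagrams, with generator $\mathsf X$. Evaluation at $\mathsf X$ identifies tensor functors from $\mathcal D_\tau$ to a Karoubian symmetric monoidal category with étale algebras of dimension $\tau$ in it [De07, Prop. 8.3]. We write $\Phi_A$ for the functor attached to $A$.

Let $A$ be an étale algebra in a pre-Tannakian category $\mathcal T$ over a perfect field, and put $I=\operatorname{Spec}A$. The fundamental group $\pi$ of $\mathcal T$ maps to the automorphism group scheme of $I$ by $\varepsilon:\pi\to S_I$. Let $\mathrm{Rep}(S_I,\varepsilon)$ be the category of representations of $S_I$ in $\mathcal T$ on which $\varepsilon$ induces the canonical action of $\pi$.

### Previous results

Comes and Ostrik proved the following conjecture of Deligne [CO, Thm. 1.2].

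> If $\operatorname{char}k=0$ and $\dim A=d\in\mathbb N$, then $\mathrm{Rep}(S_I,\varepsilon)$, with its functor from $\mathcal D_d$, is equivalent to $\mathrm{Rep}(S_d)$ or to $\underline{\mathrm{Rep}}^{ab}(S_d)$.

The case $\dim A\notin\mathbb N$ is [De07, Cor. B2]. General criteria for abelian envelopes have since been found [C1, BEO]. In characteristic zero, the existence of the envelope has been reproved and extended to other interpolation categories [HS1, FLP, W, Q].

In characteristic $p$, Deligne showed in a letter to Ostrik that the permutation representations generate a pre-Tannakian subcategory of an ultraproduct of the categories $\mathrm{Rep}_{\mathbb F_p}(S_n)$. Harman [Ha] proved Deligne's conjecture that this subcategory depends only on the $p$-adic limit $t$ of $n$. That result compares ultraproducts of finite sets with one another, and does not treat general étale algebras. The envelope theorems of Harman and Snowden do not apply here: the relevant measures are not normal, and exact sequences do not split étale locally [HS1, §1.4], [HS2, §1.2].

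Coulembier [C2] showed abstractly that faithful tensor functors out of a rigid category are classified by a family of *local abelian envelopes*. Coulembier and Snowden [CS] determined this family for the second Delannoy category. To my knowledge, neither this family for $\mathcal D_\tau$ nor an analogue of the Comes–Ostrik theorem was known in characteristic $p$.

### New results

Let $I=\operatorname{Spec}A$ be étale in a connected tensor category. Let $I^{[n]}\subset I^n$ be the complement of the diagonals, and put
$$P_I(z)=\sum_{n\ge0}\dim\big(\mathcal O(I^{[n]})^{S_n}\big)\,z^n .$$
By Lemma 2.2, $P_I(z)=(1+z)^t$ for a unique $t$. Here $t\in\mathbb Z_p$ in characteristic $p$, and $t\in\mathrm{End}(\mathbf 1)$ in characteristic zero. We say that $A$ has

* *type $n$* if $I^{[n]}\neq\varnothing=I^{[n+1]}$;
* *type $(\infty,t)$* if all $I^{[n]}$ are non-empty and $P_I(z)=(1+z)^t$.

**Theorem A.** *Let $k$ be any field of characteristic $p>0$, let $t\in\mathbb Z_p$, and let $\tau=t\bmod p$. There is a pre-Tannakian category $\mathcal C_t$ over $k$ and a fully faithful tensor functor $\iota:\mathcal D_\tau\to\mathcal C_t$ with the following property. For every connected tensor category $\mathcal T$, evaluation at $\iota\mathsf X$ is an equivalence*
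$$\{\text{exact tensor functors }\mathcal C_t\to\mathcal T\}\ \simeq\ \{\text{étale algebras of type }(\infty,t)\text{ in }\mathcal T\text{, with isomorphisms}\}.$$
*Likewise, $\mathrm{Rep}_k(S_n)$ with the algebra $k^n$ classifies étale algebras of type $n$.*

Over $\mathbb F_p$, the category $\mathcal C_t$ is the category of Deligne and Harman (Proposition 7.3). In the formulation of Comes and Ostrik, the result reads as follows.

**Theorem B.** *Let $A$ be an étale algebra in a pre-Tannakian category over a perfect field $k$ of characteristic $p$, and let $I=\operatorname{Spec}A$. Then $\mathrm{Rep}(S_I,\varepsilon)$, with its distinguished algebra $A$, is equivalent to exactly one of*
$$(\mathrm{Rep}_k(S_n),k^n),\quad n\in\mathbb N,\qquad\qquad(\mathcal C_t,\iota\mathsf X),\quad t\in\mathbb Z_p .$$

**Corollary C.** *Let $\operatorname{char}k=p$ and $\tau\in\mathbb F_p$. Every faithful tensor functor from $\mathcal D_\tau$ to a connected tensor category extends to an exact tensor functor on $\mathcal C_t$ for exactly one $t\in\mathbb Z_p$ lifting $\tau$. The extension is unique up to unique isomorphism. Thus these $\mathcal C_t$ are precisely the local abelian envelopes of $\mathcal D_\tau$.*

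For $\tau\notin\mathbb F_p$ there are no such functors, as is well known. All three statements rest on the next theorem.

**Theorem D.** *Let $\mathcal T$ be a connected tensor category of any characteristic. Two étale algebras $A,B$ in $\mathcal T$ have the same type if and only if $A\otimes R\cong B\otimes R$ as $R$-algebras for some non-zero commutative algebra $R$ in $\operatorname{Ind}\mathcal T$.*

### Method

We must show that the scheme of bijections between two infinite étale schemes of the same type is non-empty. As in [CO, §3], we first split off finitely many points. We then build a linearized bijection one degree at a time. The obstructions vanish because, in low degrees, the "tensor power" $V^{\otimes I}$ is filtered by parabolic Verma modules.

Such tensor powers were studied in characteristic zero by Entova-Aizenbud [EA], following Etingof. Schur algebras were used for the finite symmetric groups in [Ha]. For ordinary finite sets, Theorem 5.1 produces what proof complexity calls designs for the onto pigeonhole principle, studied by Beame and Riis [BR].

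## 2. Étale algebras

In a connected tensor category the unit is simple [DM, Prop. 1.17]. Hence tensoring with a non-zero object, or with a non-zero ind-algebra, is faithful and exact. Also, exact tensor functors between connected tensor categories are faithful.

In §§2–5 the tensor category $\mathcal T$ need not be connected unless we say so. Formulas written with elements stand for identities of morphisms. We write $[s]$ both for $\{1,\dots,s\}$ and for $\operatorname{Spec}(\mathbf 1^s)$.

### 2.1. Basic facts

This subsection is standard; see [HS2, §4] and [CHS, §3].

A commutative algebra $(A,\mu)$ is étale if and only if there is $\sigma:\mathbf 1\to A\otimes A$ with
$$\mu\sigma=1,\qquad (a\otimes1)\sigma=(1\otimes a)\sigma. \tag{2.1}$$
If $A$ is étale, take for $\sigma$ the coevaluation of the trace form. Conversely, multiplication by $\sigma$ projects the free $A$-module $A\otimes A$ onto a summand isomorphic to $A$. Its trace $(\mathrm{id}\otimes\mathrm{Tr})\sigma$ is therefore $1$, and likewise on the other side. With (2.1), this makes $\sigma$ a coevaluation for the trace form.

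The element $\sigma$ is unique and symmetric. It is the idempotent cutting out the diagonal of $I\times I$. Consequently $I^n$ is a disjoint union of *strata*, one for each partition of $[n]$, and the stratum of a partition with $s$ blocks is isomorphic to $I^{[s]}$.

A *function* on an étale scheme $X$ is a morphism $\mathbf 1\to\mathcal O(X)$, and we write $\int_X$ for the trace. By self-duality, morphisms $\mathcal O(Y)\to\mathcal O(X)$ correspond to functions $K(x,y)$ on $X\times Y$, their *integral kernels*. Composition corresponds to $\int_YK(x,y)K'(y,z)$. The identity has integral kernel $\sigma$. Transposition for the trace forms, written $\top$, exchanges the two variables.

For étale $Y$, every $\mathcal O(Y)$-module $N$ is a summand of $\mathcal O(Y)\otimes N$. So these modules form a tensor category $\mathcal T_Y$, and base change $\mathcal T\to\mathcal T_Y$ is an exact tensor functor. Over $Y=I^{[s]}$, the stratification of $I^{[s]}\times I$ gives
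$$I_Y=[s]\sqcup I',\qquad \mathcal O(I')=\mathcal O(I^{[s+1]}). \tag{2.2}$$
All constructions below commute with exact tensor functors.

### 2.2. Free actions

A finite group $H$ acts *freely* on an étale algebra $A$ if $\mu(1\otimes h)\sigma=0$ for all $h\ne1$. For example, $S_n$ acts freely on $I^{[n]}$, and on its product with any finite $S_n$-set.

**Lemma 2.1.** *Suppose $H$ acts freely on $A$. Put $B=A^H$ and $N=\sum_{h\in H}h:A\to B$.*

1. *$B$ is étale, $\sigma_B=\sum_h(1\otimes h)\sigma_A$, and $\mathrm{Tr}_A=\mathrm{Tr}_B\circ N$.*
2. *$N$ is an epimorphism, and $W\mapsto(A\otimes W)^H$ is exact on finite-dimensional $kH$-modules.*
3. *$\dim A^{H'}=[H:H']\dim A^H$ for every subgroup $H'\le H$.*

*Proof.* (1) The displayed sum is $H\times H$-invariant, so it lies in $B\otimes B$. It satisfies (2.1) by freeness. Moreover
$$(\mathrm{id}\otimes\mathrm{Tr}_BN)\sigma_A=(\mathrm{id}\otimes \mathrm{Tr}_B)\sigma_B=1=(\mathrm{id}\otimes\mathrm{Tr}_A)\sigma_A.$$
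Since $\sigma_A$ is a coevaluation, $\mathrm{Tr}_BN=\mathrm{Tr}_A$.

(2) The image of $N$ is an ideal of $B$, so we must show that it contains the unit. This is clear in characteristic zero. Let the characteristic be $p$.

First suppose $H=\langle h\rangle$ has order $p$. The operator $D=h-1$ is nilpotent and $B$-linear. For $b$ in $B$, the operator $bD$ carries $A_i=D^iA$ into $A_{i+1}$. The corresponding map $B\to A\otimes A^*$ thus lands in $\sum_iA_i\otimes A_i^\perp$, on which evaluation vanishes. Hence, as morphisms $B\to\mathbf 1$,
$$\mathrm{Tr}_A(b)=\mathrm{tr}(bh)=\mathrm{Tr}_A\big(b\cdot\mu(1\otimes h)\sigma\big)=0 .$$
So the unit lies in $(\ker D)^\perp=\operatorname{im}(h^{-1}-1)=\operatorname{im}D$.

Pulling back $D$ along the unit gives an epimorphism $e:Z\to\mathbf 1$ and a morphism $a:Z\to A$ with $ha=a+e$. On $Z^{\otimes(p-1)}$, with subscripts indicating tensor factors,
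$$N(a_1\cdots a_{p-1})=\sum_{i\in\mathbb F_p}\prod_{j=1}^{p-1}(a_j+ie_j)=-e_1\cdots e_{p-1}.$$
Since $e^{\otimes(p-1)}$ is an epimorphism, the unit lies in $\operatorname{im}N$.

For a non-trivial $p$-group $H$, choose a central subgroup $H_0$ of order $p$. By the formula in (1), $H/H_0$ acts freely on $A^{H_0}$, so induction applies. For general $H$, let $H'$ be a Sylow $p$-subgroup. Then $N=N_{H/H'}N_{H'}$, the map $N_{H'}$ is onto $A^{H'}$, and $N_{H/H'}(1)=[H:H']$ is invertible. So $N$ is always an epimorphism.

For invariant $x$ in $A\otimes W$ we have $N(ax)=N(a)x$. Therefore $N:A\otimes W\to(A\otimes W)^H$ is an epimorphism, naturally in $W$. So the left exact functor $W\mapsto(A\otimes W)^H$ preserves epimorphisms.

(3) By (1), $\mathrm{Tr}_{A^{H'}}N_{H'}=\mathrm{Tr}_BN_{H/H'}N_{H'}$. Cancel the epimorphism $N_{H'}$ and evaluate at $1$. ∎

### 2.3. Colourings

Fix $r\ge1$ and put $U=k^r$. Define
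$$C_n(I)=(I^{[n]}\times[r]^n)/S_n,\qquad M_n(I)=\mathcal O(C_n(I))=\big(\mathcal O(I^{[n]})\otimes U^{\otimes n}\big)^{S_n}.$$
One should think of $C_n(I)$ as the scheme of maps $c:I\to\{0,\dots,r\}$ that are non-zero at exactly $n$ points. It is the disjoint union of the schemes $C_\alpha(I)=I^{[n]}/(S_{\alpha_1}\times\dots\times S_{\alpha_r})$ over $\alpha\in\mathbb N^r$ with $|\alpha|=n$.

Sorting coordinates according to whether they lie in $I$ or in $J$ gives
$$C_n(I\sqcup J)=\coprod_{i+j=n}C_i(I)\times C_j(J). \tag{2.3}$$
In particular $P_{I\sqcup J}=P_IP_J$ and $P_{[s]}=(1+z)^s$. By Lemma 2.1(3),
$$\sum_\alpha\dim\mathcal O(C_\alpha(I))\,w_1^{\alpha_1}\cdots w_r^{\alpha_r}=P_I(w_1+\dots+w_r). \tag{2.4}$$

The next lemma is an analogue of the $p$-adic dimensions of [EHO].

**Lemma 2.2.** *If $\mathcal T$ is connected, then $P_I(z)=(1+z)^t$ for a unique $t$, where $t\in\mathbb Z_p$ in characteristic $p$ and $t\in\mathrm{End}(\mathbf 1)$ in characteristic zero.*

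*Proof.* Write $P=P_I=\sum a_nz^n$. Stratifying by the size of the overlap gives
$$(I^{[i]}/S_i)\times(I^{[j]}/S_j)=\coprod_l C_{(i-l,\,j-l,\,l)}(I).$$
So $P(x)P(y)=P(x+y+xy)$ by (2.4). Differentiating at $y=0$ gives $(1+x)P'(x)=a_1P(x)$. This settles characteristic zero.

In characteristic $p$ we get $a_1(a_1-1)\cdots(a_1-p+1)=p!\,a_p=0$. So $a_1$ is the class of some $t_0\in\{0,\dots,p-1\}$. The series $P(z)(1+z)^{-t_0}$ has zero derivative, so it equals $P_1(z^p)$, and $P_1$ satisfies the same functional equation. Iterating gives $t=\sum t_jp^j$. Uniqueness follows from $(1+z)^{p^j}=1+z^{p^j}$. ∎

## 3. A projective action of matrices

Let $g=(g_{ab})_{0\le a,b\le r}$ be a matrix of indeterminates, except that $g_{00}=1$. Define a function on $C_m(I)\times C_n(I)$, depending polynomially on $g$, by
$$K_g(c,c')=\prod_{i\in I}g_{c(i)c'(i)}.$$
The precise meaning is as follows. The scheme $(I^{[m]}\times[r]^m)\times(I^{[n]}\times[r]^n)$ is a disjoint union of strata, on each of which the colours and the coincidences among coordinates are prescribed. Such a stratum is a copy of some $I^{[s]}$ with two colourings $c,c':[s]\to\{0,\dots,r\}$. On it, $K_g$ is the constant $\prod_{i=1}^sg_{c(i)c'(i)}$. This function is $S_m\times S_n$-invariant, so it descends.

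Let $\rho(g)_{mn}:M_n(I)\to M_m(I)$ be the operator with this integral kernel. It is a polynomial in the entries of $g$ with coefficients in $\mathrm{Hom}(M_n(I),M_m(I))$. We regard $\rho(g)$ as a block matrix acting on the graded object $M(I)=(M_n(I))_{n\ge 0}$. Three properties follow directly from the definition:

* $\rho(g)^\top=\rho(g^\top)$.
* Under (2.3), $M(I\sqcup J)=M(I)\otimes M(J)$ and $\rho^{I\sqcup J}(g)=\rho^I(g)\otimes\rho^J(g)$.
* $M([s])=V^{\otimes s}$ with $\rho(g)=g^{\otimes s}$, where $V=k\oplus U$ has $k$ in degree $0$ and $U$ in degree $1$.

**Lemma 3.1.** *Let $g,h$ be two such matrices and put $w=\sum_{a\ge1}g_{0a}h_{a0}$, so that $(gh)_{00}=1+w$. Then*
$$\rho(g)\rho(h)=P_I(w)\,\rho\big((1+w)^{-1}gh\big).$$
*Each block of this identity is an identity of formal power series in $g_{01},\dots,g_{0r}$, with coefficients polynomial in the other entries.*

*Proof.* Every term of $\rho(g)_{ml}$ has degree at least $l-m$ in the $g_{0a}$, so the left side is defined.

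It suffices to compare integral kernels after pulling back to each stratum $Y=I^{[s]}$. In $\mathcal T_Y$ we have $I_Y=[s]\sqcup I'$, and we are evaluating at two colourings $c,c''$ that vanish on $I'$. By (2.3), the integral $\int_{c'}K_g(c,c')K_h(c',c'')$ is a product of two factors.

The first factor is the sum over colourings of $[s]$, which is $\prod_{i=1}^s(gh)_{c(i)c''(i)}$. The second is the integral over colourings of $I'$. By (2.4) it equals
$$\sum_\alpha\dim\mathcal O(C_\alpha(I'))\prod_{a\ge 1}(g_{0a}h_{a0})^{\alpha_a}=P_{I'}(w)=(1+w)^{-s}P_I(w).$$
The product of the two factors is the value of the right side. ∎

For a column vector $u$ of length $r$ and an $r\times r$ matrix $a$, put
$$f(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad F(u)=\rho(f(u)),\qquad E(u)=F(u)^\top,\qquad L(a)=\rho\begin{pmatrix}1&0\\0&a\end{pmatrix}.$$
Write $F(u)=\sum_{\gamma\in\mathbb N^r}u^\gamma F_\gamma$ and $E(u)=\sum u^\gamma E_\gamma$. Then $F_\gamma$ raises the degree by $|\gamma|$, $E_\gamma$ lowers it by $|\gamma|$, and $L(a)$ preserves it.

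By Lemma 2.1(1), the identity matrix gives the integral kernel of the identity operator, so $F_0=E_0=\mathrm{id}$. Applying $a^{\otimes n}$ in the first variable of this integral kernel shows that $L(a)$ acts on $M_n(I)$ through $a^{\otimes n}$ on $U^{\otimes n}$.

Specializing Lemma 3.1 gives the following identities. In (3.1) and (3.2) we have $w=0$.
$$F(u)F(v)=F(u+v),\qquad L(a)F(u)=F(au)L(a), \tag{3.1}$$
$$\rho\begin{pmatrix}1&v^\top\\u&a+uv^\top\end{pmatrix}=F(u)L(a)E(v), \tag{3.2}$$
$$E(v)F(u)=P_I(v^\top u)\;\rho\big((1+v^\top u)^{-1}f(v)^\top f(u)\big). \tag{3.3}$$

## 4. Weyl filtrations

Let $\Delta(\lambda)$ be the polynomial Weyl modules of $GL(U)$, let $\nabla(\lambda)$ be their contravariant duals, and let $\mathsf S=S(r,n)$ be the Schur algebra. We use three classical facts, valid over any field.

* **(W1)** A tensor product of Weyl modules has a filtration by Weyl modules [Ja, II.4.21].
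* **(W2)** $\mathrm{Ext}^i_{\mathsf S}(\Delta(\lambda),\nabla(\nu))=0$ for $i>0$ [Ja, II.4.13 and Ch. II.A].
* **(W3)** $U^{\otimes n}$ has a $GL(U)\times S_n$-stable filtration with subquotients $\Delta(\lambda)\otimes W_\lambda$, for certain $S_n$-modules $W_\lambda$. To obtain it, dualize the Cauchy filtration of $\mathrm{Sym}^n(U^*\otimes k^n)$ [ABW, Thm. III.1.4] and take the multilinear weight space for $GL_n$.

A *polynomial object of degree $n$* is an object of $\mathcal T$ with an action of $\mathsf S$. Equivalently, it carries a unital multiplicative family $L(a)$ of endomorphisms that is a homogeneous polynomial of degree $n$ in $a$. Call it *Weyl* if it has a finite filtration with subquotients $\Delta(\lambda)\otimes Z$, where $Z\in\mathcal T$ and $\mathsf S$ acts on the first factor.

By (W1), tensor products of Weyl objects are Weyl. By (W3) and Lemma 2.1(2),
$$M_n(I)\text{ is Weyl for all }I\text{ and }n. \tag{4.1}$$

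For polynomial objects $X,Y$ of degree $n$, call a morphism $b:X\otimes Y\to W$ *balanced* if $b(L(a)x,y)=b(x,L(a^\top)y)$.

**Lemma 4.1.** *Let $X'\subset X$ and $Y'\subset Y$ be polynomial objects of degree $n$, with $X/X'$, $Y$ and $Y/Y'$ Weyl. Let $b':X'\otimes Y\to W$ and $b'':X\otimes Y'\to W$ be balanced and agree on $X'\otimes Y'$. Then there is a monomorphism $W\to W'$ and a balanced map $X\otimes Y\to W'$ extending both.*

*Proof.* Make $X$ a right $\mathsf S$-module by transposition. Let $\mathrm{Tor}_i(X,Y)$ be the homology of the bar complex $X\otimes\mathsf S^{\otimes\bullet}\otimes Y$. Its zeroth homology $X\odot Y$ receives the universal balanced map. The complex is exact in each variable, so there are long exact sequences.

For Weyl modules, $\mathrm{Tor}_i(\Delta(\nu),\Delta(\lambda))$ is dual to $\mathrm{Ext}^i_{\mathsf S}(\Delta(\lambda),\nabla(\nu))$. So (W2) and induction on the filtrations show that the higher Tor objects of two Weyl objects vanish.

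Let $Q$ be the pushout of $X'\odot Y\leftarrow X'\odot Y'\to X\odot Y'$, and consider the natural map $Q\to X\odot Y$. Its composite with $X'\odot Y\to Q$ is a monomorphism, because $\mathrm{Tor}_1(X/X',Y)=0$. Modulo $X'\odot Y$ it becomes
$$(X/X')\odot Y'\to(X/X')\odot Y,$$
which is a monomorphism because $\mathrm{Tor}_1(X/X',Y/Y')=0$. Hence $Q\to X\odot Y$ is a monomorphism.

The maps $b'$ and $b''$ define $Q\to W$. Take for $W'$ the pushout of $W\leftarrow Q\to X\odot Y$. ∎

Let $\Gamma$ be the divided power algebra of $U$. It has basis $F_\gamma$, product $F(u)F(v)=F(u+v)$, and $GL(U)$-action $a\cdot F(u)=F(au)$. Let $\Gamma^+$ be its augmentation ideal. By (3.1), $M(I)$ is a graded equivariant $\Gamma$-module.

**Lemma 4.2.** *Let $I=I'\sqcup[2d]$, let $M=M(I)$, and let $n\le d$. Then the beginning of the bar complex,*
$$(\Gamma^+\otimes\Gamma^+\otimes M)_n\longrightarrow(\Gamma^+\otimes M)_n\longrightarrow M_n,$$
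*is exact in the middle, and the cokernel of the last map is Weyl.*

*Proof.* We work throughout modulo degrees greater than $d$.

By (W1) for $GL(V)$, the module $V^{\otimes2d}$ is filtered by Weyl modules $\Delta_V(\lambda_0,\lambda)$. Here $\lambda=(\lambda_1,\dots,\lambda_r)$, $\lambda_0\ge\lambda_1$, and $\lambda_0+|\lambda|=2d$. Such a module is generated by its highest weight vector under the distribution algebra of the lower unitriangular group. That algebra is the product of $\Gamma$ and the corresponding algebra for $GL(U)$. The universal property of $\Delta(\lambda)$ [Ja, II.2.13] therefore gives a surjection of graded equivariant $\Gamma$-modules
$$\Gamma\otimes\Delta(\lambda)\to\Delta_V(\lambda_0,\lambda), \tag{4.2}$$
with $\Delta(\lambda)$ placed in degree $|\lambda|$.

By Pieri's rule, the degree $n$ part of the source has character $\sum s_\nu$, summed over
$$|\nu|=n,\qquad\nu_1\ge\lambda_1\ge\nu_2\ge\dots\ge\nu_r\ge\lambda_r.$$
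By the branching rule, the character of the target is the same sum with the extra condition $\lambda_0\ge\nu_1$. For $n\le d$ this condition is automatic, since $|\lambda|\le|\nu|\le d$ gives $\lambda_0\ge d\ge\nu_1$. So (4.2) is an isomorphism in degrees at most $d$.

Now $M=M(I')\otimes V^{\otimes2d}$, with $F(u)$ acting diagonally. Filter the second factor as above. Filter the first by the submodules $M_{\ge j}(I')$, on whose subquotients $F(u)$ acts as the identity. This gives a finite filtration of $M$ with subquotients
$$\Gamma\otimes D,\qquad D=M_j(I')\otimes\Delta(\lambda),$$
where $\Gamma$ acts on the first factor only. Each $D$ is Weyl by (4.1) and (W1).

The bar complex $(\Gamma^+)^{\otimes\bullet}\otimes(\Gamma\otimes D)$ has homology $D$, concentrated in homological degree zero. The long exact sequences give both assertions. ∎

## 5. Local isomorphism

**Theorem 5.1.** *Let $d\ge1$. Let $I=\operatorname{Spec}A$ and $J=\operatorname{Spec}B$ be étale schemes of the form $I'\sqcup[2d]$ and $J'\sqcup[2d]$, with $P_I\equiv P_J\pmod{z^{d+1}}$. Then there are an object $W$ and morphisms*
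$$\psi_n:A^{\otimes n}\to B^{\otimes n}\otimes W\qquad(0\le n\le d)$$
*which commute with all partition diagrams between these tensor powers, and such that $\psi_0:\mathbf 1\to W$ is a monomorphism.*

*Proof.* Take $r=d$, and put $X_n=M_n(I)$ and $Y_n=M_n(J)$. Call a family $b_j:X_j\otimes Y_j\to W$, $0\le j\le n$, *invariant* if
$$b_m(\rho(g)_{mj}\,x,\;y)=b_j(x,\;\rho(g^\top)_{jm}\,y)\qquad(j,m\le n)$$
as polynomials in $g$. We construct an invariant family for $n=d$ by induction, enlarging $W$ by a monomorphism at each stage. Start with $W=\mathbf 1$ and the canonical isomorphism $b_0$.

Suppose $b_0,\dots,b_{n-1}$ is invariant, where $n\le d$. Let $X'\subset X_n$ and $Y'\subset Y_n$ be the sums of the images of the $F_\gamma$ with $\gamma\neq0$. They are polynomial subobjects by (3.1). Omitting subscripts on $b$, define
$$b':X'\otimes Y_n\to W,\qquad b'(F_\gamma x,y)=b(x,E_\gamma y),$$
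$$b'':X_n\otimes Y'\to W,\qquad b''(x,F_\gamma y)=b(E_\gamma x,y).$$

*These maps are well defined.* By Lemma 4.2, it suffices for $b'$ to check the relations $F_\gamma\otimes F_\beta x-F_\gamma F_\beta\otimes x$ with $\beta,\gamma\ne0$. Invariance gives $b(F_\beta x,E_\gamma y)=b(x,E_\beta E_\gamma y)$. Moreover, $E_\beta E_\gamma$ is the same integer multiple of $E_{\beta+\gamma}$ as $F_\gamma F_\beta$ is of $F_{\beta+\gamma}$. So the relations hold. The argument for $b''$ is symmetric.

*They are balanced.* By (3.1), its transpose, and invariance, the following holds in each positive degree in $u$:
$$b'(L(a)F(u)x,y)=b(L(a)x,E(au)y)=b(x,E(u)L(a^\top)y)=b'(F(u)x,L(a^\top)y).$$
The argument for $b''$ is symmetric.

*They agree on $X'\otimes Y'$.* For $\beta,\gamma\ne0$, $x$ in $X_{n-|\gamma|}$ and $y$ in $Y_{n-|\beta|}$, we must show that
$$b(x,E_\gamma F_\beta y)=b(E_\beta F_\gamma x,y).$$
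Put $g=(1+v^\top u)^{-1}f(v)^\top f(u)$. By (3.3), applied to the relevant blocks,
$$b(E(v)F(u)x,y)=P_I(v^\top u)\,b(\rho(g)x,y),$$
$$b(x,E(u)F(v)y)=P_J(v^\top u)\,b(x,\rho(g^\top)y).$$
The last factors agree by invariance, since $x$ and $y$ have degree less than $n$. Now compare coefficients of $u^\gamma v^\beta$. As $|\gamma|\le d$, these involve $P_I$ and $P_J$ only modulo $z^{d+1}$. This proves the equality.

By (4.1) and Lemma 4.2, the hypotheses of Lemma 4.1 hold. After enlarging $W$, we get a balanced $b_n$ extending $b'$ and $b''$. The family $b_0,\dots,b_n$ is then compatible with $E$, $F$ and $L$ in degrees at most $n$. Every matrix with $g_{00}=1$ has the form in (3.2), and that identity factors $\rho(g)_{mj}$ through degrees at most $\min(m,j)$. So the family is invariant, which completes the induction.

By self-duality of $Y_n$, the $b_n$ correspond to maps $\varphi_n:X_n\to Y_n\otimes W$ commuting with $\rho(g)$, and $\varphi_0$ is a monomorphism. Commuting with diagonal matrices, they respect the summands $\mathcal O(C_\alpha)$. For $\alpha=(1^n,0^{d-n})$ we obtain maps
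$$\mathcal O(I^{[n]})\to\mathcal O(J^{[n]})\otimes W.$$
On these summands, permutation matrices act by permuting coordinates. If $\gamma$ is the $n$-th basis vector, then $F_\gamma$ is pullback along $I^{[n]}\to I^{[n-1]}$ and $E_\gamma$ is its transpose. So our maps commute with pullbacks along all coordinate projections, and with their transposes.

Define $\psi_n$ as the direct sum of these maps over the strata of $I^n$ and $J^n$. A map $[m]\to[n]$ induces a map $I^n\to I^m$, which sends each stratum to a stratum by a coordinate projection. Distinct strata are orthogonal for the trace form. Hence, for $m,n\le d$, the family $\psi$ commutes with the pullback $A^{\otimes m}\to A^{\otimes n}$ and with its transpose.

Finally, every partition diagram is a composite of four such maps. First multiply the inputs in each block. Then take the trace on blocks without outputs. Then insert units for blocks without inputs. Last, comultiply. If the diagram has at most $d$ inputs and at most $d$ outputs, no intermediate tensor power exceeds $d$. ∎

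**Proof of Theorem D.** Put $I=\operatorname{Spec}A$ and $J=\operatorname{Spec}B$.

If $R\ne0$, then $-\otimes R$ is a faithful exact tensor functor to $R$-modules. It preserves the idempotents defining $I^{[n]}$, invariants, and dimensions. So $A\otimes R$ determines the type of $A$.

Conversely, if $A$ and $B$ have type $n$, then by (2.2) both become $\mathbf 1^n$ over $R=\mathcal O(I^{[n]}\times J^{[n]})\neq0$.

Suppose both have type $(\infty,t)$. Let $R_d$ be the quotient of $\bigoplus_{n\le d}(B^*\otimes A)^{\otimes n}$ such that morphisms $R_d\to W$ are the families $(\psi_n)_{n\le d}$ commuting with partition diagrams. Put $R=\varinjlim R_d$ in $\operatorname{Ind}\mathcal T$.

Then $R$ is a quotient of the tensor algebra of $B^*\otimes A$. The relations form an ideal, because diagrams can be tensored with identities. The quotient is commutative, because permutations are diagrams. The universal family is a monoidal natural transformation $\Phi_A\otimes R\to\Phi_B\otimes R$, where we take $\mathrm{End}(\mathbf 1)$ as ground field. By rigidity it is invertible. Thus $A\otimes R\cong B\otimes R$ as $R$-algebras.

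To see that $R\ne0$, it suffices to show that $\mathbf 1\to R_d$ is non-zero for every $d\ge1$. Base change to the non-empty scheme $Y=I^{[2d]}\times J^{[2d]}$. The formation of $R_d$ commutes with this exact tensor functor. By (2.2), Theorem 5.1 applies in $\mathcal T_Y$. It gives a map $(R_d)_Y\to W$ whose restriction to the unit is a monomorphism. ∎

## 6. A formal construction

Let $\mathcal D$ be an essentially small $k$-linear additive category, and let $\mathrm{Ab}(\mathcal D)$ be the free abelian category on it [Fr, Ad]. For abelian $\mathcal B$, restriction is an equivalence from exact functors $\mathrm{Ab}(\mathcal D)\to\mathcal B$ to additive functors $\mathcal D\to\mathcal B$, compatibly with $k$-linearity. Write $\widetilde G$ for the exact extension of $G$, and $\ker\widetilde G$ for the Serre subcategory it annihilates. Every object of $\mathrm{Ab}(\mathcal D)$ is the image of $\ker g\to\operatorname{coker}f$ for some composable morphisms $f,g$ of $\mathcal D$.

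The following lemma is a version of constructions in [C2] and [BK].

**Lemma 6.1.** *Suppose $\mathcal D$ is rigid symmetric monoidal, and let $\Phi:\mathcal D\to\mathcal U$ be a tensor functor to a connected tensor category. Put $\mathcal A=\mathrm{Ab}(\mathcal D)/\ker\widetilde\Phi$.*

1. *$\mathcal A$ is a connected tensor category. The functor $\Phi$ factors as a tensor functor $\iota:\mathcal D\to\mathcal A$ followed by a faithful exact tensor functor $\overline\Phi:\mathcal A\to\mathcal U$. Every object of $\mathcal A$ is a subquotient of some $\iota(D)$.*
2. *Let $\mathcal B$ be a $k$-linear abelian symmetric monoidal category. Restriction along $\iota$ is fully faithful on exact tensor functors $\mathcal A\to\mathcal B$. If the tensor product of $\mathcal B$ is exact, then every tensor functor $G:\mathcal D\to\mathcal B$ with $\ker\widetilde G\supset\ker\widetilde\Phi$ extends to an exact tensor functor on $\mathcal A$.*

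*Proof.* The induced functor $\overline\Phi$ is exact and kills no non-zero object, so it is faithful. Apply the universal properties of $\mathrm{Ab}(\mathcal D)$ and of the Serre quotient one variable at a time, with values in functor categories. This gives:

$(*)$ Restriction to $\mathcal D^n$ is fully faithful on functors $\mathcal A^n\to\mathcal B$ that are exact in each variable.

Extend $(D,D')\mapsto\iota(D\otimes D')$ exactly in the second variable. After applying $\overline\Phi$, the extension becomes $(D,N)\mapsto\Phi(D)\otimes\widetilde\Phi(N)$. So it kills $\ker\widetilde\Phi$ and descends to $\mathcal D\times\mathcal A\to\mathcal A$. Repeat in the first variable. We get a bifunctor $\otimes$ on $\mathcal A$ with $\overline\Phi(M\otimes N)\cong\overline\Phi M\otimes\overline\Phi N$. It is exact in each variable, since $\overline\Phi$ is faithful and exact.

By $(*)$, the associativity, commutativity and unit constraints extend from $\mathcal D$ and satisfy the coherence axioms. When $\otimes$ is exact, kernels and cokernels of maps between dualizable objects are dualizable, with $(\operatorname{coker}f)^*=\ker f^*$. So $\mathcal A$ is rigid. A non-zero endomorphism of $\mathbf 1$ becomes invertible under $\overline\Phi$, hence is invertible. This proves (1).

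Statement (2) follows from $(*)$, applied to the functors themselves and to the bi-exact functors $G(M)\otimes G(N)$ and $G(M\otimes N)$. ∎

## 7. The universal categories

From now on $\operatorname{char}k=p$. The bound in the next lemma is part of Deligne's construction (see [Ha]). We include a proof from Theorem 5.1.

We use integral Schur–Weyl duality [BDM]: over any commutative ring $k$, the image of $kS_n$ in $\mathrm{End}_k((k^n)^{\otimes d})$ is the full commutant of the partition algebra $\mathsf P=\mathrm{End}_{\mathcal D_n}(\mathsf X^{\otimes d})$.

**Lemma 7.1.** *For fixed $d\ge1$, the length of the $kS_n$-module $(k^n)^{\otimes d}$ is bounded independently of $n$.*

*Proof.* Let $q>2d$ be a power of $p$. Given $n\ge4d$, choose $m\equiv n\pmod q$ with $4d\le m<4d+q$. Then $(1+z)^m\equiv(1+z)^n\pmod{z^q}$. Apply Theorem 5.1 in vector spaces to $[m]$ and $[n]$, with $2d$ in place of $d$. Composing with a retraction of $\psi_0$, we may assume $W=k$ and $\psi_0=1$.

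Put $X=(k^m)^{\otimes d}$ and $Y=(k^n)^{\otimes d}$. These are modules over the same algebra $\mathsf P$. The map $\psi_{2d}$ is a $\mathsf P$-bimodule map $\mathrm{End}_k(X)\to\mathrm{End}_k(Y)$ sending the identity to the identity. The space of such bimodule maps is $\mathrm{Hom}_{\mathsf P}(X,Y)\otimes\mathrm{Hom}_{\mathsf P}(Y,X)$. Hence $\mathrm{id}_Y=\sum f_ig_i$ for some $\mathsf P$-linear maps $f_i:X\to Y$ and $g_i:Y\to X$.

By [BDM], a $kS_n$-submodule $N\subset Y$ is stable under all $f_jg_i$. So $N$ is recovered from the subspace $N'=\sum_ig_i(N)\subset X$ as $\sum_jf_j(N')$. The assignment $N\mapsto N'$ is therefore injective and order-preserving, and $Y$ has length at most $\dim X<(4d+q)^d$. ∎

### Proof of Theorem A

We treat both kinds of type together. For type $(\infty,t)$, choose integers $n_i\to\infty$ converging $p$-adically to $t$. For type $n$, take $n_i=n$ and $\tau=n\bmod p$.

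Fix a non-principal ultrafilter $\mathfrak u$ on $\mathbb N$, and let $\mathcal U=\prod_{\mathfrak u}\mathrm{Rep}_k(S_{n_i})$. Its objects are sequences of representations, and its Hom spaces are ultraproducts of Hom spaces. It is a connected tensor category with $\mathrm{End}(\mathbf 1)=k^{\mathfrak u}$. The algebra $A_0=(k^{n_i})_i$ has the given type, because binomial coefficients are $p$-adically continuous.

Let $\iota:\mathcal D_\tau\to\mathcal C$ be given by Lemma 6.1 for $\Phi=\Phi_{A_0}$. In the infinite case, set $\mathcal C_t=\mathcal C$.

*Step 1: the universal property.* Exact tensor functors between connected categories preserve types. So $\iota\mathsf X$, and its image under any such functor, has the given type. Evaluation at $\iota\mathsf X$ is fully faithful by Lemma 6.1(2) and the universal property of $\mathcal D_\tau$.

For essential surjectivity, let $A\in\mathcal T$ have the given type. The ultrapower $\mathcal T^{\mathfrak u}$ is a connected tensor category. It receives two faithful exact tensor functors: the diagonal $\delta:\mathcal T\to\mathcal T^{\mathfrak u}$, and the composite
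$$\omega:\mathcal U\to\mathrm{Vec}_k^{\mathfrak u}\to\mathcal T^{\mathfrak u}$$
that forgets the group actions. The algebras $\delta A$ and $\omega A_0$ have the same type. By Theorem D they become isomorphic over a non-zero ind-algebra $R$. Hence $\delta\Phi_A\otimes R\cong\omega\Phi_{A_0}\otimes R$, and so
$$\delta\widetilde\Phi_A\otimes R\cong\omega\widetilde\Phi_{A_0}\otimes R$$
as exact functors on $\mathrm{Ab}(\mathcal D_\tau)$. Since $\delta$, $\omega$ and $-\otimes R$ are faithful, $\ker\widetilde\Phi_A=\ker\widetilde\Phi_{A_0}$. By Lemma 6.1(2), $\Phi_A$ extends to an exact tensor functor $\mathcal C\to\mathcal T$.

*Step 2: $\mathrm{End}_{\mathcal C}(\mathbf 1)=k$.* Compose $\mathcal C\to\mathcal U\to\mathrm{Vec}_k^{\mathfrak u}$ with the two exact tensor functors $\mathrm{Vec}_k^{\mathfrak u}\to(\mathrm{Vec}_k^{\mathfrak u})^{\mathfrak u}$ sending $(V_i)_i$ to $((V_i)_i)_j$ and to $((V_j)_i)_j$. By Theorem D and Lemma 6.1(2), the two composites become isomorphic over a non-zero ind-algebra. So they agree on $\mathrm{End}_{\mathcal C}(\mathbf 1)$.

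Thus, if $x\in\mathrm{End}_{\mathcal C}(\mathbf 1)$ has image $(x_i)\in k^{\mathfrak u}$, then for almost all $j$ we have $x_i=x_j$ for almost all $i$. Fixing one such $j$ gives $x=x_j\in k$.

*Step 3: finiteness.* By Lemma 7.1, each $A_0^{\otimes d}$ has finite length in $\mathcal U$. By Lemma 6.1(1), all objects of $\mathcal C$ then have finite length. Since $\mathbf 1$ is simple with endomorphism ring $k$, the map
$$\mathrm{Hom}_{\mathcal C}(\mathbf 1,M)\otimes_k\mathbf 1\to M \tag{7.1}$$
is a monomorphism. By rigidity, all Hom spaces are therefore finite dimensional. So $\mathcal C$ is pre-Tannakian.

*Step 4: full faithfulness in the infinite case.* Consider
$$\mathrm{Hom}_{\mathcal D_\tau}(\mathbf 1,\mathsf X^{\otimes d})\otimes_kk^{\mathfrak u}\to\mathrm{Hom}_{\mathcal C}(\mathbf 1,\iota\mathsf X^{\otimes d})\otimes_kk^{\mathfrak u}\to\mathrm{Hom}_{\mathcal U}(\mathbf 1,A_0^{\otimes d}).$$
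The composite is bijective, because the partitions of $[d]$ give a basis of the invariants in $(k^{n})^{\otimes d}$ for $n\ge d$. The second map is injective, by applying $\overline\Phi$ to (7.1). So the first map is bijective. By rigidity, $\iota$ is fully faithful.

*Step 5: the finite case.* Let $G:\mathcal C\to\mathcal T$ correspond to $A$, and let $R$ be a commutative ind-algebra in $\mathcal T$. For either kind of type, Lemma 6.1(2) applied to the category of $R$-modules gives
$$\mathrm{Aut}^\otimes(G\otimes R)=\mathrm{Aut}^\otimes(\Phi_A\otimes R)=\mathrm{Aut}_{R\text{-alg}}(A\otimes R). \tag{7.2}$$
For type $n$, take $\mathcal T=\mathrm{Vec}_k$ and $A=k^n$. Then $G$ is a fibre functor with automorphism group scheme $S_n$. Tannaka duality [DM, Thm. 2.11] gives $\mathcal C\simeq\mathrm{Rep}_k(S_n)$. ∎

### Proof of Theorem B

We use Deligne's theorem [De90, 8.13–8.17], in the following form. Let $G:\mathcal C\to\mathcal T$ be an exact tensor functor between pre-Tannakian categories over a perfect field. Then $G$ identifies $\mathcal C$ with the category of those representations of the $\mathcal T$-group scheme $\underline{\mathrm{Aut}}^\otimes(G)$ on which the natural map $\pi\to\underline{\mathrm{Aut}}^\otimes(G)$ induces the canonical action.

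Take for $G$ the functor attached to $A$ by Theorem A. By (7.2), $\underline{\mathrm{Aut}}^\otimes(G)=S_I$. The map from $\pi$ is given by its action on $A$, so it is $\varepsilon$. Hence $\mathcal C\simeq\mathrm{Rep}(S_I,\varepsilon)$, with $\iota\mathsf X$ corresponding to $A$. The listed pairs are mutually inequivalent because their algebras have different types. ∎

### Proof of Corollary C

The idempotents defining $I^{[n]}$ are non-zero in $\mathcal D_\tau$. So if $\Phi_A$ is faithful, then $A$ has type $(\infty,t)$ for a unique $t$. The linear coefficient of $P_I$ shows that $t$ lifts $\tau$. Now apply Theorem A. ∎

### Two realizations of $\mathcal C_t$

In characteristic zero, Deligne defined $\underline{\mathrm{Rep}}^{ab}(S_d)$ as a category of representations inside the semisimple category $\mathcal D_{-1}$. In characteristic $p$, the Delannoy category can play this role. It is the semisimple pre-Tannakian category attached in [HS1] to $\mathrm{Aut}(\mathbb R,<)$ and the compactly supported Euler characteristic.

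**Corollary 7.2.** *For every $t\in\mathbb Z$ there is an exact tensor functor from $\mathcal C_t$ to the Delannoy category over $k$. If $k$ is perfect, then $\mathcal C_t\simeq\mathrm{Rep}(S_I,\varepsilon)$ for an étale scheme $I$ in the Delannoy category.*

*Proof.* For the étale scheme given by $\mathbb R$, the quotient $\mathbb R^{[n]}/S_n$ is an open $n$-cell. It is non-empty and has measure $(-1)^n$. So $\mathbb R$ has type $(\infty,-1)$. A disjoint union of $a\ge1$ copies of $\mathbb R$ and $b$ points then has type $(\infty,b-a)$. Apply Theorems A and B. ∎

Finally, let $k$ be perfect and put $K=k^{\mathfrak u}$, which is again perfect. For type $(\infty,t)$, let $\mathcal U_0\subset\mathcal U$ be the full subcategory of subquotients of finite sums of tensor powers of $A_0$. It is pre-Tannakian over $K$ by Lemma 7.1. When $k=\mathbb F_p$ we have $K=\mathbb F_p$, and $\mathcal U_0$ is Deligne's ultraproduct category.

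**Proposition 7.3.** *The category $\mathcal C_t$, formed over $K$, is equivalent to $\mathcal U_0$.*

*Proof.* Let $I=\operatorname{Spec}A_0$. By the proof of Theorem B, the functor $\mathcal C_t\to\mathcal U_0$ attached to $A_0$ is the forgetful functor $\mathrm{Rep}(S_I,\varepsilon)\to\mathcal U_0$.

The group $S_I$ acts on $A_0^{\otimes d}$ through the commutant of $\mathsf P$ in the internal endomorphism algebra of $A_0^{\otimes d}$. By [BDM], this commutant is the sequence of images of the group algebras $kS_{n_i}$. A subobject of $(A_0^{\otimes d})^{\oplus e}$ in $\mathcal U_0$ is a sequence of $kS_{n_i}$-submodules, so it is $S_I$-stable.

Every object of either category is a subquotient of some $(A_0^{\otimes d})^{\oplus e}$. Hence the forgetful functor is essentially surjective, and every subobject in $\mathcal U_0$ of an object of $\mathrm{Rep}(S_I,\varepsilon)$ is a subrepresentation. Applying this to graphs of morphisms shows that the functor is full. ∎
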